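\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gc}{{\mathfrak c}}
\newcommand{\gl}{{\mathfrak l}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\gq}{{\mathfrak q}}
\newcommand{\Nm}{{\rm Nm}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\Li}{{\rm Li}}
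\newcommand{\Gal}{{\rm Gal}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSL}{{\rm PSL}}

\begin{document}

\title[A variant of Lehmer's conjecture]{A variant of Lehmer's conjecture for general newforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of weight $k\ge2$ with Fourier coefficients $a(n)$, and let $C_f(x)$ count the $n\le x$ with $(n,a(n))=1$. Gun and Murty found the asymptotic behaviour of $C_f(x)$ when $f$ has weight $2$, rational coefficients and complex multiplication (CM). We obtain a complete asymptotic expansion for every CM newform. In even weight the leading constant does not depend on $f$, while in odd weight even the order of magnitude does. Using the recently announced zero-free half-plane for Dedekind zeta functions, we also treat forms without CM. For these we obtain the expansion in a class of cases that includes all elliptic curves over $\Q$, and we determine the order of magnitude for Ramanujan's $\tau$-function in terms of its non-ordinary primes.
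\end{abstract}

\maketitle

\section{Introduction}

Lehmer \cite{Le} conjectured that none of the coefficients of
$$
\Delta(z)=\sum_{n=1}^\infty\tau(n)e^{2\pi inz}
$$
is zero. V. K. Murty \cite{Mu} proposed a companion problem, which is to count the integers $n$ that are coprime to $\tau(n)$. The problem makes sense for any normalized newform
$$
f(z)=\sum_{n=1}^\infty a(n)e^{2\pi inz}
$$
of weight $k\ge2$, level $N$ and character $\varepsilon$. Let $E$ be the number field generated by the $a(n)$. We write $(n,a(n))=1$ if $n$ and $a(n)$ generate the unit ideal in the ring of integers of $E$, and we put
$$
C_f(x)=\#\{n\le x\mid (n,a(n))=1\}.
$$
We also put $L_2(x)=\log\log x$ and $L_3(x)=\log L_2(x)$.

The model for this problem is the theorem of Erd\H{o}s \cite{Er} that the number of $n\le x$ coprime to Euler's function $\varphi(n)$ is asymptotic to $e^{-\gamma}x/L_3(x)$, where $\gamma$ is Euler's constant. Pollack \cite{Po} refined it to an expansion in powers of $1/L_3(x)$. For $E=\Q$, Murty \cite{Mu} proved that $C_f(x)\ll x/L_3(x)$.

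More is known when $f$ has complex multiplication (CM). In this case (see \cite{Ri1}) there are an imaginary quadratic field $K$ and a Hecke character $\Psi$ of conductor $\gm$ such that $\Psi((\alpha))=\alpha^{k-1}$ for $\alpha\equiv1\pmod{\gm}$, $N=|d_K|\Nm(\gm)$, and
$$
a(n)=\sum_{\Nm(\ga)=n,\ (\ga,\gm)=1}\Psi(\ga).
$$

\begin{thm}[Gun and Murty \cite{GM}]\label{thmGM}
If $f$ has CM, $k=2$ and $E=\Q$, then for some $U_f>0$,
$$
C_f(x)\sim\frac{U_f\,x}{(\pi L_3(x)\log x)^{1/2}}.
$$
\end{thm}

The extension to CM forms of higher weight with rational coefficients is the subject of Laptyeva's thesis \cite{La}; see also \cite{LM}. Our first result covers all CM newforms and replaces the asymptotic formula by a complete expansion.

\begin{thm}\label{thmCM}
Let $f$ be a CM newform of weight $k\ge2$, with any level, character and coefficient field. There are a rational number $\omega_f\in(0,\frac12]$, a constant $U_f>0$ and real numbers $c_1,c_2,\dots$ such that, for every fixed $J\ge0$,
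$$
C_f(x)=\frac{U_f\,x}{(\pi\log x)^{1/2}L_3(x)^{\omega_f}}
\bigg(1+\sum_{j=1}^J\frac{c_j}{L_3(x)^j}+O\Big(\frac1{L_3(x)^{J+1}}\Big)\bigg).
$$
If $k$ is even, then $\omega_f=\frac12$ and $U_f=e^{-\gamma/2}$.
\end{thm}

Formulas for the constants are given in Section \ref{secproof}. In the situation of Theorem \ref{thmGM} one has $c_1=(\log2-\gamma)/2$, so the relative error there has exact order $1/L_3(x)$. In odd weight the exponent $\omega_f$ can be arbitrarily small, even when $E=\Q$. It is $\frac14$ for the weight $3$ form $\eta(z)^3\eta(7z)^3$; see Remark \ref{examples}.

For forms without CM we know of no earlier asymptotic formula. Here our lower bounds use the following quasi-Riemann hypothesis.

\medskip
\noindent{\bf (QRH)} {\it There is an $\eta_0\in(0,\frac12)$ such that no Dedekind zeta function has a zero with $\Re(s)>1-\eta_0$.}
\medskip

\noindent Following the work \cite{OA} on Dirichlet $L$-functions, proofs of (QRH) have been given by Cureton and Thorner \cite{CT} with $\eta_0=1/32$ and by Liu \cite{Liu} with $\eta_0=1/8$. Since these are recent preprints, we name (QRH) wherever it is needed. Theorem \ref{thmCM} does not depend on it.

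If $f$ does not have CM, let $F\subseteq E$ be the field generated by the numbers $a(q)^2/\varepsilon(q)$ for primes $q\nmid N$. It is the field fixed by the inner twists of $f$. The Galois group $G$ of its normal closure permutes the embeddings of $F$. Let $r(g)$ be the length of the shortest cycle of $g\in G$, and put
$$
g_F=\Big(\prod_{g\in G}r(g)\Big)^{1/|G|}.
$$
Thus $g_\Q=1$, and $g_F=\sqrt2$ if $F$ is quadratic.

\begin{thm}\label{thmnonCM}
Let $f$ be a newform of weight $k\ge2$ without CM.
\begin{enumerate}
\item Unconditionally, $C_f(x)\le(1+o(1))\,e^{-\gamma}g_F\,x/L_3(x)$.
\item Assume {\rm(QRH)}, and let $(k-1)[F:\Q]\le2$. There are real numbers $c_j$, depending only on $F$, such that for every fixed $J\ge0$,
$$
C_f(x)=\frac{e^{-\gamma}g_F\,x}{L_3(x)}
\bigg(1+\sum_{j=1}^J\frac{c_j}{L_3(x)^j}+O\Big(\frac1{L_3(x)^{J+1}}\Big)\bigg).
$$
\end{enumerate}
\end{thm}

For $F=\Q$ this is the same series that Pollack found for Euler's function. Together, Theorems \ref{thmCM} and \ref{thmnonCM} cover every newform of weight $2$ with rational coefficients. Both expansions come from a sharper formula, Theorem \ref{euler}, whose relative error is a negative power of $L_2(x)$.

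In higher weight one has to take account of the primes $p$ with $(p,a(p))\ne1$. We call these primes \emph{non-ordinary} and the others \emph{ordinary}. Let $\Oc$ be the set of ordinary primes, and put
$$
\Pi_f(x)=\prod_{L_2(x)<p\le x,\ p\notin\Oc}\Big(1-\frac1p\Big).
$$

\begin{thm}\label{thmhigh}
Assume {\rm(QRH)}. Let $f$ be a newform of weight $k\ge2$ without CM and with $F=\Q$, for instance one with rational coefficients.
\begin{enumerate}
\item If $\Oc$ has positive lower natural density among the primes, then $C_f(x)\asymp x\,\Pi_f(x)/L_3(x)$.
\item If the non-ordinary primes have density zero, or merely if
\begin{equation}\label{W}
\sum_{p\le x,\ p\notin\Oc}\frac{\log p}p=o(\log x),
\end{equation}
then $C_f(x)\sim e^{-\gamma}x\,\Pi_f(x)/L_3(x)$.
\item One has $C_f(x)\sim e^{-\gamma}x/L_3(x)$ if and only if $\Pi_f(x)\to1$.
\end{enumerate}
\end{thm}

In another recent preprint, Wang, Yi and Zhang \cite[Theorem 1.1]{WYZ} show that the ordinary primes of $\Delta$ have lower natural density greater than $1/500$. Part (1) then gives the following.

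\begin{cor}
Given {\rm(QRH)} and the theorem of \cite{WYZ}, we have
$$
\#\{n\le x\mid(n,\tau(n))=1\}\asymp\frac x{L_3(x)}
\prod_{\substack{L_2(x)<p\le x\\ p\mid\tau(p)}}\Big(1-\frac1p\Big)\gg\frac x{(\log x)^{499/500}}.
$$
\end{cor}

One expects that $C_\Delta(x)\sim e^{-\gamma}x/L_3(x)$. We do not prove this. By part (3), it is equivalent to a statement about the primes $p\mid\tau(p)$, and these are not even known to have density zero.

As in \cite{Er}, \cite{Mu} and \cite{GM}, the underlying idea is that a small prime divides almost every $a(n)$, while a large prime factor of $n$ seldom divides $a(n)$. We apply it to the Dirichlet series of the integers being counted, where distinct primes behave independently. We return to $C_f(x)$ by means of the logarithmic weights of Wirsing \cite{Wi}. The final expansion follows Pollack's computation, and sums over primes like ours occur for Euler's function in \cite{Po} and \cite{Stu}. Theorem \ref{thmhigh} also uses a form of the dual Tur\'an--Kubilius inequality, a device due to Elliott.

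The letters $p,p',q$ are reserved for primes, and we abbreviate $L=L_2(x)$. Implied constants may depend on $f$ and $J$. We write $B$ for a fixed, sufficiently large constant and $c$ for a small positive constant that may change from line to line. Both depend only on $f$.

\section{Divisibility of Fourier coefficients}\label{secdiv}

Put $A(n)=|\Nm_{E/\Q}\,a(n)|$. This is a multiplicative function with integer values, and $A(n)\le n^B$. The function $C_f(x)$ counts the elements of
$$
\Cc=\{n\ge1\mid(n,A(n))=1\}.
$$
If $f$ has CM, let $\Sc$ be the set of primes that split in $K$ and do not divide $N$, and let $\kappa=\frac12$. Otherwise let $\Sc$ be the set of all primes, and let $\kappa=1$.

\begin{lem}\label{basic}
Every element of $\Cc$ is a product of ordinary primes, and $A(n)\ne0$ for every such product $n$. If $mn\in\Cc$ and $(m,n)=1$, then $m\in\Cc$. If $f$ has CM, then $\Oc=\Sc$.
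\end{lem}

\begin{proof}
As $k\ge2$, the Hecke recursion gives $a(p^j)\equiv a(p)^j\pmod p$. So for $j\ge1$ we have $p\mid A(p^j)$ if and only if $p\notin\Oc$. This and multiplicativity give all but the last assertion.

Let $f$ have CM, and let $T\supseteq K$ be a number field containing the values of $\Psi$. In $T$, the number $\Psi(\ga)$ generates the ideal $\ga^{k-1}$, as one sees by raising $\ga$ to the order of the ray class group. If $p=\gp\bar\gp\in\Sc$, then each prime of $T$ above $p$ divides exactly one of $\Psi(\gp)$ and $\Psi(\bar\gp)$. So it does not divide their sum $a(p)$. If $p\notin\Sc$, at most one ideal $\gp$ of norm $p$ is prime to $\gm$. Then $a(p)$ is $0$ or $\Psi(\gp)$, and $p\notin\Oc$.
\end{proof}

For $p\in\Sc$, define
$$
\A_p=\{q\in\Sc\mid A(q)\equiv0\!\!\pmod p\}.
$$
We call a set of primes \emph{frobenian} if, with finitely many exceptions, membership in it depends only on the Frobenius class in some finite Galois extension of $\Q$.

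\begin{prop}\label{dens}
Let $p,p'$ be distinct primes in $\Sc$.
\begin{enumerate}
\item There is a Galois extension $M_p/\Q$, unramified outside $Np$ and of degree $\ll p^{4[E:\Q]}$, such that for $q\nmid Np$ the condition $q\in\A_p$ depends only on the Frobenius class of $q$ in $M_p$. Hence $\A_p$ and $\A_p\cap\A_{p'}$ have densities $\delta(p)$ and $\delta(p,p')$. If $\delta(p)=0$, then $\A_p$ is empty, and we call $p$ \emph{free}.
\item Apart from finitely many primes, $\Sc$ is a disjoint union of frobenian sets $\T_0,\T_1,\dots,\T_s$ with $s\ge1$. The set $\T_0$, which may be empty, consists of free primes. For $i\ge1$ the set $\T_i$ has density $\omega_i>0$, and there are $h_i>0$ and an integer $r_i\ge1$ with
$$
\delta(p)=h_i\,p^{-r_i}\big(1+O(1/p)\big)\qquad(p\in\T_i).
$$
\item For large $p$ and $p'$ we have $\delta(p,p')\ll\delta(p)/p'$.
\item If $f$ has CM, then every $r_i$ is $1$. If also $k$ is even, no prime is free.
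\item If $f$ does not have CM, no prime is free. For $p\in\T_i$, the least residue degree of a prime of $F$ above $p$ is $r_i$, and $h_i$ primes attain it. For large $p$ and $p'$,
$$
\delta(p,p')=\delta(p)\delta(p')\big(1+O(1/p+1/p')\big).
$$
\end{enumerate}
\end{prop}

\begin{proof}[Proof in the CM case]
Write $p=\gp\bar\gp$, and put $\phi(\ga)=\Psi(\ga)/\Psi(\bar\ga)$ for $\ga$ prime to $N$. A prime $q=\gq\bar\gq\ne p$ in $\Sc$ lies in $\A_p$ exactly when $\phi(\gq)\equiv-1$ modulo some prime of $T$ above $p$. This depends only on the ray class of $\gq$ modulo $Np$, so we take $M_p$ to be the ray class field of $K$ modulo $Np$. By Lemma \ref{basic}, $\A_p$ contains no divisor of $Np$. So it has positive density unless it is empty, and (1) follows.

If $k$ is even, choose $\gq=(\alpha)$ with $\alpha\equiv1\pmod{N\gp}$ and $\alpha\equiv-1\pmod{\bar\gp}$. Then $a(q)=\alpha^{k-1}+\bar\alpha^{k-1}\equiv0\pmod\gp$, so $p$ is not free.

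Let $\Cl$ be the ray class group modulo $N$. Fix an ideal $\ga_\gc$ in each class $\gc$, taking the unit ideal in the trivial class, and put $\xi_\gc=-\phi(\ga_\gc)^{-1}$. From now on let $p$ and $p'$ be large. If $\gq\in\gc$, then $\gq=\alpha\ga_\gc$ with $\alpha\equiv1\pmod N$, and $\alpha$ is unique because $N\ge3$. With $u=\alpha/\bar\alpha$, our condition says that $u^{k-1}\equiv\xi_\gc$ modulo a prime above $\gp$ or $\bar\gp$. Let $P_\gc$ be the minimal polynomial of $\xi_\gc$ over $K$. Since $\bar u=u^{-1}$, the condition is equivalent to $\Phi_\gc(u)\equiv0\pmod\gp$, where
$$
\Phi_\gc(X)=P_\gc(X^{k-1})\cdot X^{(k-1)\deg P_\gc}\,\bar P_\gc(X^{1-k})\in K[X].
$$
Let $n_\gc(\gp)\ll1$ be the number of distinct roots of $\Phi_\gc$ modulo $\gp$ in $\F_p^\times$.

The ray classes modulo $Npp'$ correspond bijectively to the pairs $(\gc,\alpha\bmod pp')$ with $\alpha$ prime to $pp'$. So, with $\gp'$ a prime above $p'$, the triple $(\gc,u\bmod\gp,u\bmod\gp')$ is equidistributed in $\Cl\times\F_p^\times\times\F_{p'}^\times$ as $\gq$ varies. Each $q$ accounts for two primes $\gq$, and therefore
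\begin{equation}\label{deltaCM}
\delta(p)=\frac1{2|\Cl|}\sum_\gc\frac{n_\gc(\gp)}{p-1},\qquad
\delta(p,p')=\frac1{2|\Cl|}\sum_\gc\frac{n_\gc(\gp)n_\gc(\gp')}{(p-1)(p'-1)}.
\end{equation}
This gives (3). The bounded integer $\sum_\gc n_\gc(\gp)$ is determined by the Frobenius class of $\gp$ in a fixed splitting field, and by \eqref{deltaCM} it is the same for $\gp$ and $\bar\gp$. So its level sets are frobenian sets of rational primes, and we take these as the $\T_i$. For the trivial class, $X^{k-1}+1$ divides $\Phi_\gc$. Hence the sum is positive when $p\equiv1\pmod{2k-2}$, and $s\ge1$. This proves (2) and (4).
\end{proof}

\begin{proof}[Proof in the non-CM case]
For each prime $\lambda\mid p$ of $E$ there is a representation $\bar\rho_\lambda:\Gal(\bar\Q/\Q)\to\GL_2(\F_\lambda)$, unramified outside $Np$, in which Frobenius at $q$ has trace $a(q)$ and determinant $\varepsilon(q)q^{k-1}$. Let $M_p$ be the compositum of the fields cut out by these representations. Complex conjugation has trace zero, so $\delta(p)>0$ for every $p$. This proves (1).

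We use the theorem of Momose and Ribet \cite[Theorem 3.1]{Ri2}. It provides an open normal subgroup $\mathcal H$ of $\Gal(\bar\Q/\Q)$ such that, for large $p$ and in a suitable basis, the $p$-adic image of $\mathcal H$ is
$$
\{g\in\GL_2(O_F\otimes\Z_p)\mid\det g\in(\Z_p^\times)^{k-1}\}.
$$
Choose one $\lambda$ above each prime $\gl\mid p$ of $F$. The image of $\bar\rho_\lambda$ normalizes the commutator subgroup $\SL_2(\F_\gl)$ of $\bar\rho_\lambda(\mathcal H)$. By the Skolem--Noether theorem it lies in $\F_\lambda^\times\GL_2(\F_\gl)$. Doing the same for $p'$, we get a homomorphism
\begin{equation}\label{proj}
\Gal(\bar\Q/\Q)\to\prod_{\gl\mid pp'}\PGL_2(\F_\gl).
\end{equation}
Its image contains $\prod\PSL_2(\F_\gl)$ by Goursat's lemma, since no simple factor at $p$ is isomorphic to one at $p'$. On the $\gl$-component of Frobenius at $q\nmid Npp'$, the function ${\rm tr}^2/\det$ takes the value $b(q)\bmod\gl$, where
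$$
b(q)=\frac{a(q)^2}{\varepsilon(q)q^{k-1}}\in F.
$$
Moreover $q\in\A_p$ if and only if $b(q)\equiv0\pmod\gl$ for some $\gl\mid p$.

Over a field with $v$ elements there are $v^3-v$ matrices of size $2$ with a given nonzero determinant, and $v^2+O(v)$ of them have a given trace. So on each coset of $\prod\PSL_2(\F_\gl)$ the components are independent, and the $\gl$-component has trace zero with probability $(1+O(1/\Nm\,\gl))/\Nm\,\gl$. If $r$ is the least residue degree above $p$ and $h$ primes attain it, then on each coset some component above $p$ has trace zero with probability $hp^{-r}(1+O(1/p))$. We average over the cosets in the image of \eqref{proj} and sort the primes $p$ by their splitting type in $F$. This gives (2), (3) and (5).
\end{proof}

We put $\omega_f=\omega_1+\dots+\omega_s$. This is a rational number in $(0,\kappa]$, and it equals $\kappa$ if no prime is free.

\begin{rmk}\label{examples}
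(a) If $f$ has CM, $k=2$ and $E=\Q$, then $\Psi$ is the character of a CM elliptic curve over $\Q$ and takes values in $K$. As $\xi_\gc\bar\xi_\gc=1$, the only root of $\Phi_\gc$ is $\xi_\gc$. So $s=1$ and $h_1=\frac12$.

(b) Let $k$ be odd, $K=\Q(\sqrt{-7})$ and $\Psi((\alpha))=\alpha^{k-1}$. The resulting newform has level $7$ and rational coefficients. For $k=3$ it is $\eta(z)^3\eta(7z)^3$. An odd prime $p\in\Sc$ is not free exactly when $-1$ is a $(k-1)$-th power modulo $p$. If $2^j\,\|\,k-1$, this means that $p\equiv1\pmod{2^{j+1}}$. Hence $\omega_f=2^{-j-1}$.
\end{rmk}

\section{Zeros of Dedekind zeta functions}

Let $M/\Q$ be Galois of degree $n_M$, with absolute discriminant $d_M$. Let $Q$ be $2n_M$ times the product of the ramified primes. By \cite[Proposition 6]{Se}, we have $\log d_M\le n_M\log Q$. Let $Y\subseteq\Gal(M/\Q)$ be stable under conjugation, and let $\pi_Y(t)$ count the unramified primes $q\le t$ with Frobenius in $Y$.

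\begin{lem}\label{cheb}
The following estimates are uniform in $M$ and $Y$.
\begin{enumerate}
\item If $\log t\ge10Q^5$, then
$\pi_Y(t)=\frac{|Y|}{n_M}\Li(t)+O\big(t\exp(-(\log t)^{1/3})\big)$.
\item Under {\rm(QRH)}, $\pi_Y(t)=\frac{|Y|}{n_M}\Li(t)+O(Q^3t^{1-\eta_0/2})$ for all $t\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\log t\ge10n_M(\log d_M)^2$. By \cite[Theorem 1.3]{LO}, summed over the classes in $Y$, the error is
$$
\ll t^\beta+n_M\,t\exp\big(-c\,(\log t/n_M)^{1/2}\big)
$$
with $c$ absolute. The term $t^\beta$ occurs only if $\zeta_M$ has a Siegel zero $\beta$. By Stark \cite{St}, such a zero belongs to a quadratic subfield. That field has discriminant $O(Q)$, so $1-\beta\gg1/Q$. Since $n_M\le Q\le(\log t)^{1/5}$, the assertion follows.

(2) We apply the explicit formula \cite[Theorem 7.1]{LO}, truncated at height $t$, to each class in $Y$. The zeros in it are the nontrivial zeros of $\zeta_M$. By (QRH) and the functional equation, their real parts lie in $[\eta_0,1-\eta_0]$. By \cite[Lemma 5.4]{LO}, there are $O(\log d_M+n_M\log t)$ of them in each unit interval of heights up to $t$. So the Chebyshev function of the class differs from its main term by $O(Q^2t^{1-\eta_0}(\log t)^2)$. We sum over at most $Q$ classes, discard the prime powers and use partial summation.
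\end{proof}

The fields $M_p$ and $M_pM_{p'}$ have $Q\le p^{O(1)}$ and $Q\le(pp')^{O(1)}$ respectively. We take $B$ larger than these exponents.

\begin{prop}\label{BT}
Suppose that $f$ has CM or that {\rm(QRH)} holds. Then for $p\in\Sc$ and $t\ge p^B$,
$$
\#\{q\le t\mid q\in\A_p\}\ll\frac t{p\log t}.
$$
\end{prop}

\begin{proof}
By Proposition \ref{dens}, $\delta(p)\ll1/p$. Under (QRH) the bound now follows from Lemma \ref{cheb}(2), once $B$ is large enough. In the CM case we use the Brun--Titchmarsh theorem for the fixed field $K$, a special case of \cite[Theorem 1.1]{TZ}. It states that, if $t$ exceeds a suitable fixed power of the norm of the modulus, each of the $h$ ray classes contains $O(t/(h\log t))$ primes of norm at most $t$. The primes above $\A_p$ lie in a proportion $2\delta(p)$ of the ray classes modulo $Np$, so the bound follows.
\end{proof}

\section{Non-ordinary primes}

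The next proof is a quantitative form of a standard argument; compare \cite{Se} and \cite{Ge}.

\begin{prop}\label{nonord}
Assume {\rm(QRH)}. If $f$ does not have CM and $(k-1)[F:\Q]\le2$, then there are $O(t^{1-c})$ non-ordinary primes up to $t$.
\end{prop}

\begin{proof}
Let $q\nmid N$ be non-ordinary and unramified in $E$. Then $a(q)^2/\varepsilon(q)$ is divisible by the square of a prime of $F$ above $q$, so $q^2$ divides its norm. By the hypothesis on $k$ and $F$, the number $\Nm_{F/\Q}\,b(q)$ is an integer. By Deligne's bound its absolute value is at most $16$.

Let $p$ be large and split completely in $F$. By the matrix count in Section \ref{secdiv}, on each coset of $\prod_{\gl\mid p}\PSL_2(\F_\gl)$ the functions ${\rm tr}^2/\det$ of the components are independent, and each takes a given value with probability $O(1/p)$. So the primes $q$ for which $\Nm_{F/\Q}\,b(q)$ is congruent modulo $p$ to an integer in $[-16,16]$ are described by a subset of $\Gal(M_p/\Q)$ of density $O(1/p)$. By Lemma \ref{cheb}(2), there are $O(t/p+p^{3B}t^{1-\eta_0/2})$ of them up to $t$. We take $p\asymp t^c$.
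\end{proof}

We say that $f$ is \emph{regular} if it has CM or satisfies the hypotheses of Proposition \ref{nonord}. For regular $f$ we have
\begin{equation}\label{reg}
\Oc\subseteq\Sc,\qquad\#\{q\le t\mid q\in\Sc\setminus\Oc\}\ll t^{1-c}.
\end{equation}
From here on, (QRH) enters only through Propositions \ref{BT} and \ref{nonord}.

\section{A summation lemma}

In this section and the next, we suppose that $f$ has CM or that (QRH) holds. Write $C(x)=C_f(x)$ and $\sigma=1+1/\log x$, and define
$$
H(x)=\sum_{\substack{m\le x\\ m\in\Cc}}\frac1m,\qquad
D(x)=\sum_{m\in\Cc}\frac1{m^\sigma},\qquad
R(x)=\sum_{\substack{m\le x\\ m\in\Cc}}\frac1m\sum_{\substack{p\mid m\\ p\ {\rm not\ free}}}\frac1p.
$$
Note that
\begin{equation}\label{laplace}
D(x)=\int_0^\infty e^{-u}H(x^u)\,du.
\end{equation}
For a set $\X$ of primes, put
$$
\theta_\X(t)=\sum_{q\le t,\ q\in\X}\log q,\qquad
S_\X(x)=\sum_{m\le x,\ m\in\Cc}\theta_\X(x/m).
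$$

\begin{lem}\label{sum}
For large $x$ the following hold.
\begin{enumerate}
\item $C(x)\ll xH(x)/\log x$, and $H(x)-H(x^{1-1/L})\ll H(x)/L$, and $D(x)\asymp H(x)$.
\item If $\theta_\X(t)=\alpha t+O(t/\log t)$, then $S_\X(x)=(\alpha+O(1/L))\,xH(x)$.
\item There is a function $\Omega$ with $0\le\Omega(x)\ll xR(x)$ such that
$$
C(x)\log x=S_\Oc(x)-\Omega(x)+O\big(xH(x)/L\big).
$$
\end{enumerate}
These statements remain true, uniformly in $Y\ge1$, if the integers with a prime factor $\le Y$ are removed from $\Cc$ and from $\Oc$.
\end{lem}

\begin{proof}
We write $\log n=\sum_{q^j\|n}\log q^j$. By Lemma \ref{basic},
\begin{equation}\label{logs}
\sum_{\substack{n\le x\\ n\in\Cc}}\log n
=\sum_{\substack{m\le x\\ m\in\Cc}}\ \sum_{\substack{q^j\le x/m\\ q\nmid m,\ mq^j\in\Cc}}\log q^j.
\end{equation}
The inner sum is $O(x/m)$, and $\log(x/n)\le x/n$. Hence $C(x)\log x\ll xH(x)$. By partial summation,
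$$
H(x)-H(x^{1-\xi})\ll(\xi+1/\log x)H(x)\qquad(0<\xi\le\tfrac12).
$$
Taking $\xi=1/L$ gives the second claim in (1). For a small fixed $\xi$ we get $H(x)\le2H(x^{1-\xi})$, and by iteration $H(x^u)\ll u^{O(1)}H(x)$ for $u\ge1$. With \eqref{laplace}, this completes the proof of (1).

By (1), the terms with $m>x^{1-1/L}$ contribute $O(xH(x)/L)$ to \eqref{logs} and to any $S_\X(x)$. For the other terms we have $t=x/m\ge x^{1/L}$, so that $1/\log t\le1/L$. This gives (2).

For (3), the left side of \eqref{logs} differs from $C(x)\log x$ by $\int_1^xC(t)\,dt/t$, which is $O(xH(x)/\log x)$. Let $m\le x^{1-1/L}$ and $t=x/m$. The terms with $j\ge2$ contribute $O(\sqrt t)=O(t/L)$ to the inner sum. The terms with $j=1$ form a subsum of $\theta_\Oc(t)$. An ordinary prime $q\le t$ can be missing from this subsum only in one of three ways.

First, $q$ may divide the nonzero integer $mA(m)$. Such primes contribute $O(\log x)=O(t/L)$.

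Secondly, $q$ may lie in $\A_p$ for some $p\mid m$ with $p>(\log x)^4$. Since $0<A(q)\le q^B$, the total contribution of these primes, over all $m$, is at most
$$
\sum_{q\le x,\ q\in\Oc}\log q\sum_{p\mid A(q),\ p>(\log x)^4}\frac x{pq}
\ll\frac x{(\log x)^4}\sum_{q\le x}\frac{(\log q)^2}q\ll\frac xL.
$$

Thirdly, $q$ may lie in $\A_p$ for some $p\mid m$ with $p\le(\log x)^4$. Then $p$ is not free, and $t\ge p^B$. By Proposition \ref{BT}, each such $p$ accounts for $O(t/p)$. We let $\Omega(x)$ be the total contribution of this third kind, and (3) follows.

No step is affected by the removal of the primes up to $Y$.
\end{proof}

\section{Intermediate results}\label{secint}

We now estimate $D(x)$ and $R(x)$. Let $d=\max r_i$ and
$$
y=L^{1/(2d)},\qquad z=L^2,\qquad w=\exp(L^{21B}).
$$
By Proposition \ref{dens},
\begin{equation}\label{small}
\delta(p)L\gg\sqrt L\qquad(p\in\Sc,\ p\le y,\ p\text{ not free}).
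\end{equation}
Define a measure $\mu$ on the primes and a number $\Lambda$ by
$$
\mu(\X)=\sum_{q\in\X,\ q>w}q^{-\sigma},\qquad
\Lambda=\int_w^\infty\frac{dt}{t^\sigma\log t}=L+O(\log L).
$$
For distinct $p,p'\le z$ in $\Sc$, Lemma \ref{cheb}(1) applies to $M_p$ and $M_pM_{p'}$ whenever $t\ge w$. Partial summation gives $\mu(\Sc)=\kappa\Lambda+O(e^{-L})$ and
\begin{equation}\label{mu}
\mu(\A_p)=\delta(p)\Lambda+O(e^{-L}),\qquad
\mu(\A_p\cap\A_{p'})=\delta(p,p')\Lambda+O(e^{-L}).
\end{equation}
If $f$ is regular, then $\mu(\Sc\setminus\Oc)\ll e^{-L}$ by \eqref{reg}.

Let $n=\prod_{p\in\Oc}p^{v_p}$ be a random integer whose exponents are independent, with $\Pb(v_p\ge j)=p^{-j\sigma}$. By Lemma \ref{basic},
\begin{equation}\label{DZ}
D(x)=Z(x)\,\Pb(n\in\Cc),\qquad Z(x)=\prod_{p\in\Oc}(1-p^{-\sigma})^{-1}.
\end{equation}
The probability that no prime $q>w$ of a set $\X$ divides $n$ is
\begin{equation}\label{void}
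\exp(-\mu(\X\cap\Oc))+O(1/w).
\end{equation}
If $n\in\Cc$ and $p\mid n$, then no $q\in\A_p$ has $v_q=1$. Also, the probability that $v_q\ge2$ for some $q>w$ is $O(1/w)$. Hence
\begin{equation}\label{excl}
\Pb(n\in\Cc,\ p\mid n)\le\exp(-\mu(\A_p\cap\Oc))+O(1/w).
\end{equation}

\begin{lem}\label{rare}
Let $\Ec$ be the event that one of the following holds:
\begin{enumerate}
\item $n$ is divisible by a prime power $q^j>y^{1/B}$ with $j\ge2$;
\item $n$ has prime factors $p>y$ and $q\in\A_p$ such that $p>z$ or $q\le w$.
\end{enumerate}
Then $\Pb(\Ec)\ll L^{-c}$.
\end{lem}

\begin{proof}
The first event has probability $O(y^{-1/(2B)})$. In the second, $p\ne q$ because $q$ is ordinary. So a given pair occurs with probability at most $p^{-1}q^{-\sigma}$.

If $q\le p^B$, then $p^{-1}\le y^{-1/2}q^{-1/(2B)}$. The nonzero integer $A(q)$ has $O(\log q)$ prime factors. So these pairs contribute
$$
\ll y^{-1/2}\sum_q\frac{\log q}{q^{1+1/(2B)}}\ll y^{-1/2}.
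$$
By Proposition \ref{BT} and partial summation, the pairs with $q>p^B$ contribute
$$
\ll\sum_{p>y}\frac{\log\log w}{p^2}+\sum_{p>z}\frac L{p^2}\ll\frac{\log L}y+\frac Lz.
$$
This proves the lemma.
\end{proof}

Define
$$
W(x)=\prod_{p\in\Oc}\Big(1-\frac{1-e^{-\delta(p)L}}p\Big).
$$
Since $\delta(p)\ll1/p$, the factors with $p>z$ have product $1+O(1/L)$. In particular $W(x)\gg1/\log L$.

\begin{prop}\label{prob}
There is a constant $\nu_f\in[6/\pi^2,1]$, equal to $1$ if no prime is free, such that
$$
\Pb(n\in\Cc)\ge\nu_fW(x)-O(L^{-c}).
$$
If $f$ is regular, then $\Pb(n\in\Cc)=\nu_fW(x)+O(L^{-c})$.
\end{prop}

\begin{proof}
Let $\G_1$ be the event that $\prod_{p\le y}p^{v_p}$ lies in $\Cc$ and has only free prime factors. Let $\G_2$ be the event that $n$ has no pair of prime factors $p,q$ with $y<p\le z$, $q>w$ and $q\in\A_p$. These events involve disjoint sets of primes, so they are independent.

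Suppose that $\G_1$ and $\G_2$ hold and $\Ec$ does not. We claim that $n\in\Cc$. Otherwise $p\mid A(q^j)$ for some $p\mid n$ and $q^j\,\|\,n$. If $j\ge2$, then $q^j\le y^{1/B}$ and $0<A(q^j)\le y$. So $p,q\le y$, contrary to $\G_1$. If $j=1$, then $p$ is not free, so $p>y$ by $\G_1$. As $\Ec$ fails, we have $p\le z$ and $q>w$, contrary to $\G_2$. The claim follows, and so
\begin{equation}\label{split}
\Pb(n\in\Cc)\ge\Pb(\G_1)\Pb(\G_2)-O(L^{-c}).
\end{equation}

Conversely, suppose that $n\in\Cc$ and $\Ec$ fails. Then $\G_2$ holds, and $\G_1$ holds unless $n$ has a prime factor $p\le y$ that is not free. For regular $f$, this last possibility has probability $O(ye^{-c\sqrt L})$ by \eqref{small}, \eqref{mu} and \eqref{excl}. So for regular $f$ we have $\Pb(n\in\Cc)=\Pb(\G_1)\Pb(\G_2)+O(L^{-c})$.

In computing the two probabilities we may replace $\sigma$ by $1$ in the law of $v_p$ for all $p\le z$. Indeed, this changes the probability of any event by $O((\sigma-1)\sum_{p\le z}(\log p)/p)=O(1/L)$.

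\smallskip
\emph{The event $\G_1$.} Let $\nu(Y)$ be the probability that the product of $p^{v_p}$ over the free primes $p\le Y$ lies in $\Cc$, when $\Pb(v_p\ge j)=p^{-j}$. By Lemma \ref{basic}, $\nu(Y)$ decreases to a limit $\nu_f$. Every squarefree product of free primes lies in $\Cc$, so $\nu_f\ge\prod_p(1-p^{-2})=6/\pi^2$.

Suppose that the product up to $y$ lies in $\Cc$ and the product up to some $Y>y$ does not. By the argument for the claim above, the latter is divisible by some $q^j>y^{1/B}$ with $j\ge2$. Hence $\nu(y)=\nu_f+O(L^{-c})$, and
$$
\Pb(\G_1)=\nu_f\prod_{\substack{p\le y,\ p\in\Oc\\ p\ {\rm not\ free}}}\Big(1-\frac1p\Big)+O(L^{-c}).
$$
By \eqref{small}, this product agrees with the part $p\le y$ of $W(x)$ up to $O(1/L)$.

\smallskip
\emph{The event $\G_2$.} We condition on the set $\X$ of prime factors of $n$ in $(y,z]$. Put
$$
U=\mu\Big(\Oc\cap\bigcup_{p\in\X}\A_p\Big),\qquad V=\Lambda\sum_{p\in\X}\delta(p).
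$$
By \eqref{void}, the conditional probability of $\G_2$ is $e^{-U}+O(1/w)$. By \eqref{mu} we have $U\le V+O(1/L)$, so $e^{-U}\ge e^{-V}-O(1/L)$.

If $f$ is regular, then $U\ge\delta(p)\Lambda-O(e^{-L})$ for every $p\in\X$. Bonferroni's inequality and Proposition \ref{dens}(3) then give
$$
V-U\le\Lambda\sum_{\substack{p,p'\in\X\\ p<p'}}\delta(p,p')+O\Big(\frac1L\Big)
=O\Big(\frac{|\X|^2U}y+\frac1L\Big).
$$
Since $Ue^{-U}\le1$, it follows that
$$
e^{-U}-e^{-V}\le(V-U)e^{-U}\le O\big(|\X|^2/y+1/L\big).
$$
The mean of $|\X|^2$ is bounded, because $\sum_{y<p\le z}1/p\ll1$.

Finally, $e^{-a\Lambda}=e^{-aL}+O((\log L)/L)$ uniformly for $a\ge0$. So the mean of $e^{-V}$ is
$$
\prod_{y<p\le z,\ p\in\Oc}\Big(1-\frac{1-e^{-\delta(p)L}}p\Big)+O(L^{-c}).
$$
This expression is therefore a lower bound for $\Pb(\G_2)$, and it equals $\Pb(\G_2)$ if $f$ is regular. Inserting the two estimates in \eqref{split} and its converse proves the proposition.
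\end{proof}

If $f$ is not regular, we cannot rule out that most of $\A_p$ is non-ordinary. The next proof shows that this can happen only for few $p$.

\begin{prop}\label{Dhigh}
Let $f$ be without CM and with $F=\Q$. If $\Oc$ has positive lower density, then $D(x)\asymp\Pi_f(x)\log x/\log L$. If \eqref{W} holds, then $D(x)\sim e^{-\gamma}\Pi_f(x)\log x/\log L$.
\end{prop}

\begin{proof}
Here $\Sc$ is the set of all primes and $\delta(p)\asymp1/p$. Put $\vartheta=\mu(\Sc\setminus\Oc)/\Lambda$. By partial summation, either hypothesis gives $\mu(\Oc)\ge\alpha\Lambda$ for some fixed $\alpha\in(0,1)$, and \eqref{W} gives $\vartheta\to0$. Call $p\le L$ \emph{bad} if $\mu(\A_p\cap\Oc)\le\alpha\delta(p)\Lambda/2$.

Fix $p_0$ so that Proposition \ref{dens}(5) applies to primes above $p_0$. Let $\mathcal B$ be the set of bad primes above $p_0$, and suppose that it is nonempty. Put
$$
b=\sum_{p\in\mathcal B}\delta(p)\gg\frac1L,\qquad X(q)=\#\{p\in\mathcal B\mid q\in\A_p\}.
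$$
By \eqref{mu} and Proposition \ref{dens}(5), we have $\int(X-b)\,d\mu\ll Le^{-L}$ and
$$
\int(X-b)^2\,d\mu=\Lambda\Big(b+\sum_{\substack{p,p'\in\mathcal B\\ p\ne p'}}\delta(p,p')-b^2\Big)+O(L^2e^{-L})\ll b\Lambda.
$$
By the definition of a bad prime, the integral of $X-b$ over $\Oc$ is at most $-\alpha b\Lambda/2$. So its integral over $\Sc\setminus\Oc$ is at least $\alpha b\Lambda/3$. The Cauchy--Schwarz inequality now gives $b\ll\vartheta/\alpha^2$.

Thus the sum of $1/p$ over all bad primes is $O(1)$. Under \eqref{W} it is $o(1)$, because then no $p\le p_0$ is bad once $x$ is large.

Let $y_1=L/(\log L)^2$. If $p\le y_1$ is not bad, then $\mu(\A_p\cap\Oc)\gg(\log L)^2$. So \eqref{excl} gives
$$
\Pb(n\in\Cc)\le\prod_{\substack{p\le y_1,\ p\in\Oc\\ p\ {\rm not\ bad}}}(1-p^{-\sigma})+O(1/L).
$$
Put $W_0=\prod_{p\le L,\,p\in\Oc}(1-p^{-\sigma})\gg1/\log L$. Since $\sum_{y_1<p\le L}1/p\to0$, the last bound is $O(W_0)$, and under \eqref{W} it is $(1+o(1))W_0$. On the other hand $W(x)\sim W_0$, because
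$$
\sum_{p\le L}\frac{e^{-\delta(p)L}}p+\sum_{p>L}\frac{\delta(p)L}p\ll\frac1{\log L}.
$$
So $\Pb(n\in\Cc)\ge(1+o(1))W_0$ by Proposition \ref{prob}.

In view of \eqref{DZ}, it remains to evaluate $Z(x)W_0$. By Mertens' theorem,
$$
Z(x)W_0\sim\frac{e^{-\gamma}\log x}{\log L}\prod_{p>L,\ p\notin\Oc}(1-p^{-\sigma}).
$$
The logarithm of this product differs from $\log\Pi_f(x)$ by
$$
\ll\sum_{j=0}^\infty\frac{e^{-j}}{\log x}\sum_{p\le x^{j+1},\ p\notin\Oc}\frac{\log p}p.
$$
This is always $O(1)$, and it is $o(1)$ under \eqref{W}.
\end{proof}

\begin{lem}\label{Rbound}
If $f$ is regular, then $R(x)\ll L^{-c}H(x)$. If $f$ does not have CM and \eqref{W} holds, then $R(x)=o(H(x))$.
\end{lem}

\begin{proof}
By Lemma \ref{basic}, the multiples of $p$ contribute at most $H(x)/(p-1)$ to $H(x)$. So the primes $p>Y$ contribute $O(H(x)/Y)$ to $R(x)$. By \eqref{DZ}, Proposition \ref{prob} and Lemma \ref{sum}(1), we have $Z(x)\ll H(x)\log L$. Since $1/m\le e\,m^{-\sigma}$ for $m\le x$, it follows from \eqref{excl} that
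$$
\frac{R(x)}{H(x)}\ll\frac1Y+\log L\sum_{\substack{p\le Y,\ p\in\Oc\\ p\ {\rm not\ free}}}\Big(e^{-\mu(\A_p\cap\Oc)}+\frac1w\Big).
$$
For regular $f$ we take $Y=y$ and use \eqref{small} and \eqref{mu}. Under \eqref{W} we have $\mu(\A_p\cap\Oc)\sim\delta(p)L$ for each fixed $p$, and we take $Y$ fixed but arbitrarily large.
\end{proof}

\section{Proof of Theorems \ref{thmCM} and \ref{thmnonCM}}\label{secproof}

In this section, products over all primes are taken in increasing order, and $1_\X$ is the indicator function of $\X$.

\begin{thm}\label{euler}
If $f$ is regular, then
$$
C_f(x)=\frac{(\nu_f+O(L_2(x)^{-c}))\,x}{\Gamma(\kappa)(\log x)^{1-\kappa}}
\prod_p\Big(1-\frac1p\Big)^\kappa\Big(1+\frac{1_\Oc(p)}{(p-1)(\log x)^{\delta(p)}}\Big),
$$
where the last factor is $1$ for $p\notin\Oc$.
\end{thm}

\begin{proof}
By \eqref{reg} we have $\theta_\Oc(t)=\kappa t+O(t/(\log t)^2)$. Lemmas \ref{sum} and \ref{Rbound} give
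\begin{equation}\label{ode}
C(x)\log x=(\kappa+O(L^{-c}))\,xH(x).
\end{equation}
Put $I(x)=\int_1^xC(t)t^{-2}dt$. Then $I(x)=H(x)-C(x)/x=H(x)(1+O(1/\log x))$. So \eqref{ode} says that, for large non-integral $t$,
$$
\frac{I'(t)}{I(t)}=\frac{\kappa+O(L_2(t)^{-c})}{t\log t}.
$$
Integrating between $x$ and $x^u$, we obtain
$$
H(x^u)=(1+O(L^{-c}))\,u^{\kappa+O(L^{-c})}H(x)\qquad(u\ge(\log x)^{-1/2}).
$$
We insert this in \eqref{laplace}, using $H(x^u)\le H(x)$ for smaller $u$. The result is $D(x)=(\Gamma(\kappa+1)+O(L^{-c}))H(x)$. Together with \eqref{ode}, \eqref{DZ} and Proposition \ref{prob}, this gives
$$
C(x)=(\nu_f+O(L^{-c}))\frac{xZ(x)W(x)}{\Gamma(\kappa)\log x}.
$$

By partial summation, the series $\sum_p(\kappa-1_\Oc(p))\log(1-p^{-s})$ converges uniformly and has bounded derivative for $1\le s\le2$. Comparing $Z(x)$ with $\zeta(\sigma)^\kappa$, we get
$$
Z(x)=\big(1+O(1/\log x)\big)(\log x)^\kappa\prod_p\Big(1-\frac1p\Big)^{\kappa-1_\Oc(p)}.
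$$
Multiplying by $W(x)$ gives the stated product.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmCM} and \ref{thmnonCM}(2)]
In both cases $f$ is regular. Put $\ell=\log L=L_3(x)$. Up to a factor $1+O(e^{-cL})$, which comes from finitely many primes, the product in Theorem \ref{euler} is $V_0V_1\cdots V_s$, where
\begin{align*}
V_0&=\prod_p\Big(1-\frac1p\Big)^{\kappa-\omega_f-1_{\rm free}(p)},\\
V_i&=\prod_p\Big(1-\frac1p\Big)^{\omega_i}\Big(1+\frac{1_{\T_i\cap\Oc}(p)\,e^{-\delta(p)L}}{p-1}\Big)\qquad(i\ge1).
\end{align*}
The free primes form a frobenian set of density $\kappa-\omega_f$. So $V_0$ is a positive constant, and it equals $1$ if no prime is free.

Fix $i\ge1$ and let $g(t)=\exp(-h_iLt^{-r_i})$. By \eqref{small}, the second factors with $p\le y$ contribute $O(1/L)$ to $\log V_i$. For $p>y$ in $\T_i$, we have
$$
\log\Big(1+\frac{e^{-\delta(p)L}}{p-1}\Big)=\frac{g(p)}p+O\Big(\frac1{p^2}\Big).
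$$
By Lemma \ref{cheb}(1) and \eqref{reg}, the sum of $1/p$ over $p\le t$ in $\T_i\cap\Oc$ is $\omega_i\log\log t$ plus a constant, with error $O((\log t)^{-J-1})$. As $g$ is increasing and bounded by $1$, partial summation and Mertens' theorem give
$$
\log V_i=\omega_i\lim_{X\to\infty}\Big(\int_y^X\frac{g(t)\,dt}{t\log t}-\log\log X-\gamma\Big)+O(\ell^{-J-1}).
$$
We integrate by parts and substitute $v=h_iLt^{-r_i}$. With $v_0=h_iLy^{-r_i}\gg\sqrt L$, this yields
$$
\log V_i=-\omega_i\Big(\gamma+\int_0^{v_0}e^{-v}\log\frac{\ell+\log(h_i/v)}{r_i}\,dv\Big)+O(\ell^{-J-1}).
$$

In this integral the quantity $u=\log(h_i/v)/\ell$ satisfies $1+u\ge1/(2d)$. So $\log(1+u)$ differs from its Taylor polynomial of degree $J$ by $O(|u|^{J+1})$. We integrate term by term and extend the integrals to infinity, with negligible error. Put
$$
m_j=\sum_{i=1}^s\omega_i\int_0^\infty e^{-v}\Big(\log\frac v{h_i}\Big)^jdv,\qquad
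U_f=\nu_fV_0\,e^{-\gamma\omega_f}\prod_{i=1}^sr_i^{\omega_i}.
$$
Summing over $i$, we arrive at
$$
C_f(x)=\frac{U_f\,x}{\Gamma(\kappa)(\log x)^{1-\kappa}\ell^{\omega_f}}
\exp\bigg(\sum_{j=1}^J\frac{m_j}{j\,\ell^j}+O(\ell^{-J-1})\bigg).
$$
This is the required expansion, with coefficients given by the formal identity
$$
1+\sum_{j\ge1}c_jX^j=\exp\Big(\sum_{j\ge1}\frac{m_jX^j}j\Big).
$$

It remains to read off the constants from Proposition \ref{dens}. If $f$ has CM, then $\Gamma(\kappa)=\sqrt\pi$ and every $r_i$ is $1$. If also $k$ is even, no prime is free, so $\omega_f=\frac12$ and $U_f=e^{-\gamma/2}$. In the case of Remark \ref{examples}(a) we get $c_1=m_1=(\log2-\gamma)/2$.

If $f$ does not have CM, then $\kappa=\omega_f=\nu_f=V_0=1$, and $\prod r_i^{\omega_i}=g_F$ by the Chebotarev density theorem. The $m_j$ depend only on $F$. For $F=\Q$ we have $m_j=\Gamma^{(j)}(1)$, which gives the coefficients in \cite{Po}.
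\end{proof}

\begin{proof}[Proof of Theorem \ref{thmnonCM}(1)]
This proof does not use (QRH). Let $\mathcal P$ be the set of primes with $\delta(p)L\ge3\log L$. For large $x$ these are all at most $L$. With $w$ as in Section \ref{secint}, Lemma \ref{cheb}(1) gives, for $p\in\mathcal P$,
$$
\sum_{w<q\le x,\ q\in\A_p}\frac1q=\delta(p)\big(L+O(\log L)\big)+O(1)\ge2\log L.
$$
Suppose that $n\in\Cc$ is a multiple of such a prime $p$. Then either $q^2\mid n$ for some $q>w$, or $n$ has no prime factor $q>w$ in $\A_p$. By Brun's sieve, there are $O(x/L^2)$ such $n\le x$. We sum over $p\in\mathcal P$ and count the integers with no prime factor in $\mathcal P$ by inclusion--exclusion. This gives
$$
C_f(x)\le x\prod_{p\in\mathcal P}\Big(1-\frac1p\Big)+O\Big(2^L+\frac xL\Big).
$$

By Proposition \ref{dens}, each fixed prime eventually lies in $\mathcal P$. A prime of $\T_i$ lies in $\mathcal P$ if $p\le c(L/\log L)^{1/r_i}$, and only if $p\ll(L/\log L)^{1/r_i}$. So the sum of $1/p$ over $p\le L$ in $\T_i\setminus\mathcal P$ tends to $\omega_i\log r_i$. By Mertens' theorem, the product above is asymptotic to $e^{-\gamma}g_F/\log L$.
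\end{proof}

\section{Proof of Theorem \ref{thmhigh}}

(1) By Lemma \ref{sum}(1) and Proposition \ref{Dhigh}, it is enough to show that $C(x)\log x\gg xH(x)$. Let a subscript $Y$ indicate that the integers with a prime factor $\le Y$ have been removed from $\Cc$ and $\Oc$. There is an $\alpha>0$, independent of $Y$, such that $\theta_{\Oc_Y}(t)\ge\alpha t$ when $t$ is large in terms of $Y$. As in the proof of Lemma \ref{Rbound}, we have $R_Y(x)\ll H_Y(x)/Y$. So Lemma \ref{sum} gives
$$
C_Y(x)\log x\ge\big(\alpha-O(1/Y)-o(1)\big)\,xH_Y(x).
$$
We fix $Y$ so large that the term $O(1/Y)$ is at most $\alpha/2$. Since $C(x)\ge C_Y(x)$ and, by Lemma \ref{basic},
$$
H(x)\le H_Y(x)\prod_{p\le Y}\Big(1-\frac1p\Big)^{-1},
$$
the assertion follows.

\smallskip
(2) Let $\mathcal N$ be the set of non-ordinary primes. By the prime number theorem and Lemma \ref{sum}, and without any hypothesis on $\mathcal N$,
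\begin{equation}\label{last}
C(x)\log x=(1+o(1))\,xH(x)-S_{\mathcal N}(x)-\Omega(x).
\end{equation}
Now assume \eqref{W}. Then $\Omega(x)=o(xH(x))$ by Lemma \ref{Rbound}. Also $\Pi_f(x^u)\sim\Pi_f(x)$ for each fixed $u>0$, so Proposition \ref{Dhigh} gives $D(x^u)\sim uD(x)$. By \eqref{laplace} and Karamata's Tauberian theorem, $H(x)\sim D(x)$.

Fix $\xi\in(0,1)$. The terms $m\le x^\xi$ contribute $O(xH(x^\xi))=O(\xi xH(x))$ to $S_{\mathcal N}(x)$. By Lemma \ref{sum}(1) and \eqref{W}, the other terms contribute at most
$$
\sum_{\substack{q\le x^{1-\xi}\\ q\in\mathcal N}}C(x/q)\log q
\ll\frac{xH(x)}{\xi\log x}\sum_{\substack{q\le x\\ q\in\mathcal N}}\frac{\log q}q=o(xH(x)).
$$
As $\xi$ is arbitrary, $S_{\mathcal N}(x)=o(xH(x))$. So \eqref{last} gives $C(x)\sim xD(x)/\log x$, and Proposition \ref{Dhigh} yields the assertion.

\smallskip
(3) If $\Pi_f(x)\to1$, then the sum in \eqref{W} is $O(\log L)+o(\log x)$. So part (2) applies and gives $C(x)\sim e^{-\gamma}x/L_3(x)$.

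Conversely, suppose that $C(x)\sim e^{-\gamma}x/L_3(x)$. By partial summation, $xH(x)\sim C(x)\log x$. Since $\Omega(x)\ge0$, it follows from \eqref{last} that $S_{\mathcal N}(x)=o(x\log x/L_3(x))$. On the other hand, $C(t)\gg t/L_3(x)$ for $1\le t\le x$, and so
$$
S_{\mathcal N}(x)=\sum_{q\le x,\ q\in\mathcal N}C(x/q)\log q
\gg\frac x{L_3(x)}\sum_{q\le x,\ q\in\mathcal N}\frac{\log q}q.
$$
Hence \eqref{W} holds, and part (2) forces $\Pi_f(x)\to1$. \qed

\end{document}
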